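# One can hear the shape of a metric measure space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample points independently from a metric measure space and record, for each $N$, only the eigenvalues of the distance matrix of the first $N$ points. Vershik asked whether the law of this random triangular array determines the space, and expected a negative answer. We prove that it does, for every complete separable metric space with a probability measure of full support. We also prove that a sequence of such spaces converges to a given one in the Gromov–Prokhorov topology if and only if the arrays converge in law.

## 1. Introduction

A *metric triple* $X=(X,\rho,\mu)$ is a complete separable metric space with a Borel probability measure of full support. Two triples are *isomorphic* if there is a measure-preserving isometry between them. Take independent points $x_1,x_2,\dots$ with law $\mu$. Let $D_N=(\rho(x_i,x_j))_{i,j\le N}$, and let $\Lambda_N\in\mathbb R^N$ be its ordered list of eigenvalues. We call $(\Lambda_N)_{N\ge1}$ the *spectral array* of $X$.

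### Previous results

The reconstruction theorem of Gromov and Vershik ([4], [13, Theorem 4]) says that the laws of the matrices $D_N$ determine $X$ up to isomorphism. Convergence in law of every $D_N$ is called *Gromov-weak convergence*. Greven, Pfaffelhuber and Winter [3] showed that it is metrized by the Gromov–Prokhorov distance. A quantitative form of reconstruction is in [2].

Vershik proposed studying the spectra of the $D_N$ in [13]. In [14] he asked, by analogy with Kac's question about drums, whether these spectra determine the triple, and judged the answer "most probably negative". Vershik, Veprev and Zatitskii [16] state the question for the triangular array above: "Does this random matrix determine the original matrix distribution and, thus, the original metric?" They also expect a negative answer.

The results known to us recover particular invariants.

- If $\rho\in L^2(\mu\otimes\mu)$, then $\Lambda_N/N$ converges to the spectrum of the integral operator with kernel $\rho$ (Koltchinskii and Giné [6]). Without integrability, limiting spectral statistics can be random (Vershik and Petrov [15]).
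- Bogomolny, Bohigas and Schmit [1] studied these spectra for points sampled from manifolds.
- The signatures of the matrices of squared distances detect embeddability in Hilbert space (Kroshnin, Ma and Stepanov [7]).

The inverse results of [8] use eigenfunctions as well as eigenvalues.

### New results

**Theorem 1.** *Two metric triples are isomorphic if and only if their spectral arrays have the same law.*

**Theorem 2.** *Let $X,Y_1,Y_2,\dots$ be metric triples. Then $Y_k\to X$ Gromov-weakly if and only if, for every $N$, the law of $(\Lambda_1,\dots,\Lambda_N)$ under $Y_k$ converges weakly to its law under $X$.*

Both theorems remain true if any fixed number of initial rows of the array is discarded. No assumption is made on compactness, dimension, moments or multiplicities of eigenvalues. In particular, the law of the array determines a closed connected Riemannian manifold, sampled by normalized volume, up to isometry. It also determines a fully supported measure on the Urysohn space up to an isometry of that space.

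We use the joint law of the rows. We do not decide whether the separate laws of the $\Lambda_N$ suffice.

The limit spectrum alone, about which [15] also asks, does not suffice. Let $G$ be the $4\times4$ rook's graph or the Shrikhande graph [11]. These are non-isomorphic strongly regular graphs with equal parameters, so their distance matrices $D_G$ are orthogonally similar. Give $G\times[0,1]$ the uniform measure and the metric $\max\{d_G(g,g'),|s-s'|\}$. Its integral operator is $\frac1{16}(D_G\otimes P+I\otimes T)$, where $P$ and $T$ have kernels $1$ and $|s-s'|$. The two operators are unitarily equivalent. The two spaces are not isometric, since their connected components recover $G$.

### Idea of the proof

When $D_N$ has simple spectrum, $\Lambda_N$ and $\Lambda_{N+1}$ give the coordinates of the new column in an eigenbasis only up to signs. We recover the missing information statistically, by reweighting the sample with functions of the spectra.

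First we reweight a long initial segment, the *base*, so that the distance function of a reference point $q_0$ is nearly cyclic for the distance operator. Then $\rho(x,x')$ is nearly a known function of two finite vectors $V(x)$ and $V(x')$.

Next we append finitely many *probes*, with exponential weights that force them to imitate $q_0$. A point $x$ inserted before a probe multiplies its weight by about $e^{-\gamma\cdot V(x)}$. By inserting $r$ points at various places among the same probes, we read off the joint Laplace transform of their vectors $V$.

In an unbounded space the reference point is near infinity. In a bounded space we mark it with a heavy, tight cluster of sample points.

## 2. Reduction to a finite test

Let $X$ be a triple of one of two kinds.

- $X$ is unbounded. Then $\mathcal C$ denotes the class of all triples.
- $0<\operatorname{diam}X\le1$. Then $\mathcal C$ denotes the class of triples of diameter at most $1$.

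**Proposition 3.** *Let $r\ge2$ and $0<\delta<1$, and let $F:\mathbb R^{\binom r2}\to[0,1]$ be 1-Lipschitz for the $\ell^1$ norm. There are continuous functions $f_0,f_1,f_2$ of finitely many rows $\Lambda_N$, uniformly bounded on samples from $\mathcal C$, with $\mathbb E_Xf_0>0$ and $\mathbb E_Xf_1>0$, such that every $Y\in\mathcal C$ satisfying*
$$\mathbb E_Yf_0\le2\,\mathbb E_Xf_0,\qquad \mathbb E_Yf_1\ge\tfrac12\,\mathbb E_Xf_1\tag{1}$$
*also satisfies*
$$\left|\frac{\mathbb E_Yf_2}{\mathbb E_Yf_1}-\mathbb E_YF(D_r)\right|\le3r^2\delta .\tag{2}$$
*The indices of the rows used can all be taken arbitrarily large.*

*Proof of Theorems 1 and 2.* Eigenvalues are continuous functions of a matrix, which gives the "only if" parts. Suppose that the rows of index at least $N_0\ge2$ under $Y_k$ converge in finite-dimensional law to those under $X$. Note that $\rho(x_1,x_2)\le\|D_{N_0}\|$, and that $\|D_{N_0}\|\le N_0\operatorname{diam}X$ under $X$.

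If $X$ is a point, all distances under $Y_k$ therefore tend to zero in probability, and we are done.

If $X$ is bounded and not a point, rescale all the metrics so that $N_0\operatorname{diam}X<1$. Then $\mathbb P_{Y_k}(\rho(x_1,x_2)\ge1)\to0$. Replacing the metric of $Y_k$ by $\min(\rho,1)$ changes each $D_N$ with probability tending to zero. So in all remaining cases we may assume $Y_k\in\mathcal C$.

Condition (1) holds for $X$ itself and for $Y_k$ with $k$ large, and $\mathbb E_{Y_k}f_i\to\mathbb E_Xf_i$. By (2),
$$\limsup_k|\mathbb E_{Y_k}F(D_r)-\mathbb E_XF(D_r)|\le6r^2\delta .$$
As $\delta$, $F$ and $r$ are arbitrary, Theorem 2 follows. Applying it to a constant sequence and using the reconstruction theorem gives Theorem 1. ∎

## 3. Audible quantities

Write $\rho_q=\rho(q,\cdot)$, and write $B(o,t)$ for a closed ball. For a finite measure $\omega$ of bounded support, put
$$Tf(x)=T_\omega f(x)=\int\rho(x,y)f(y)\,d\omega(y),\qquad H(\omega)=\iint\rho^2\,d\omega\,d\omega .$$
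The operator $T$ is self-adjoint on $L^2(\omega)$, and $\|T\|^2\le H(\omega)$. The function $Tf$ is defined on the whole space. Put
$$M_k(q|\omega)=\langle\rho_q,T^k\rho_q\rangle_\omega,\qquad h_i(x,q)=(T^i\rho_q)(x),\qquad v_k(x,q)=\sum_{i+j=k}h_i(x,q)h_j(x,q).$$

Fix a large integer $n$ and give every sample point mass $1/n$. If $\omega$ is formed by the first $N$ points, we identify $L^2(\omega)$ with the functions on $\{1,\dots,N\}$, so repeated points do no harm. Then $T=D_N/n$ and $H(\omega)=n^{-2}\operatorname{tr}D_N^2$. If $q$ is the next point, Schur's formula gives
$$\frac{\det(\zeta-D_{N+1}/n)}{\det(\zeta-D_N/n)}=\zeta-\frac1n\langle\rho_q,(\zeta-T)^{-1}\rho_q\rangle_\omega .\tag{3}$$

Call a quantity *audible* if it is a continuous function of finitely many rows $\Lambda_N$, the function being the same for all triples. Thus $H(\omega)$ is audible, and so is the inner product in (3) at a fixed nonreal $\zeta$. Expanding (3) at infinity shows that each $M_k(q|\omega)$ is audible. We write $M_k(q)$, with no measure indicated, when $\omega$ is formed by *all* the points preceding $q$.

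If finitely many points $x$ are added to $\omega$, expansion of the multiple integral defining $M_k$ gives
$$M_k\Big(q\,\Big|\,\omega+\tfrac1n\textstyle\sum_x\delta_x\Big)=M_k(q|\omega)+\frac1n\sum_xv_k(x,q)+O(n^{-2}).\tag{4}$$
The implied constant depends only on $k$, the number of added points, and a bound for $h_0,\dots,h_k$ on pairs drawn from these points and $q$.

For a real matrix $c=(c_{ij})_{0\le i,j\le J}$, define
$$\operatorname{Err}_c(H,m)=H-2\sum_{i,j}c_{ij}m_{i+j+1}+\sum_{i,j,k,l}c_{ij}c_{kl}m_{i+k}m_{j+l}.$$
Given a function $u$, let $K(x,x')=\sum c_{ij}T^iu(x)\,T^ju(x')$ and $m_k=\langle u,T^ku\rangle_\omega$. Then
$$\iint(\rho-K)^2\,d\omega\,d\omega=\operatorname{Err}_c(H(\omega),m).\tag{5}$$

## 4. Three lemmas

The first lemma is a genericity statement in the spirit of Uhlenbeck [12]. We use the standard perturbation theory of isolated eigenvalues [5].

**Lemma 4.** *Let $Z$ be a bounded separable metric space with a finite Borel measure $\omega$ of full support. Let $u\not\equiv0$ be bounded and continuous. There are continuous functions $w$, uniformly as close to $1$ as we wish, such that $\rho$ lies in the closed span in $L^2(w\omega\otimes w\omega)$ of the functions $T_{w\omega}^iu\otimes T_{w\omega}^ju$, $i,j\ge0$.*

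*Proof.* Work in the Baire space of $w\in C_b(Z)$ with $\inf w>0$. We show that for generic $w$ every nonzero eigenvalue of $T_{w\omega}$ is simple and its eigenfunction is not orthogonal to $u$. The closed span of the $T^i_{w\omega}u$ then contains all these eigenfunctions, and the Hilbert–Schmidt expansion of $\rho$ finishes the proof.

The operator $T_{w\omega}$ is unitarily equivalent to $\sqrt w\,T_\omega\sqrt w$. So the numbers of positive and of negative eigenvalues do not depend on $w$. Let $\lambda(w)$ be the $k$-th largest positive eigenvalue, or the $k$-th smallest negative one. It is continuous in $w$, and the desired property of $\lambda(w)$ is an open condition. It suffices to prove that it is dense. Eigenfunctions with nonzero eigenvalue are bounded and continuous. When working near a given $w$, we rename $w\omega$ as $\omega$ and perturb by factors $1+sh$ with $h\in C_b(Z)$.

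*Simplicity.* The first-order splitting of $\lambda$ is governed by the form $\lambda\int h\varphi\psi\,d\omega$ on its eigenspace. Suppose $\varphi,\psi$ are orthonormal eigenfunctions. Take $h=\varphi\psi$ if this is not identically zero, and $h=\varphi^2$ otherwise. The form is then not scalar, so a small perturbation lowers the multiplicity. Finitely many such steps make $\lambda$ simple.

*Non-orthogonality.* Suppose that on a nonempty open set of weights $\lambda(w)$ is simple and its eigenfunction $\varphi_w$ is orthogonal to $u$ in $L^2(w\omega)$. Let $(z_i)$ be dense in $Z$. The sets $\{w:\varphi_w(z_i)=0\}$ are relatively closed, so we can choose $w$ on the boundary of none of them. Rename $w\omega$ as $\omega$. Put
$$\varphi=\varphi_w,\qquad U=\{\varphi\ne0\},\qquad O=Z\setminus\overline U.$$
Let $R$ be the inverse of $\lambda-T$ on $\varphi^\perp$, extended by $R\varphi=0$.

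We claim that *if $f\in C_b(Z)$ is orthogonal to the eigenfunction for all nearby weights, then $Rf\in L^2(O)$.* Indeed, the derivative of the eigenfunction in the direction $h$ is $RT(h\varphi)$ plus a multiple of $\varphi$. Differentiating the orthogonality relation gives
$$0=\langle f,h\varphi\rangle+\langle f,RT(h\varphi)\rangle=\langle f+TRf,h\varphi\rangle\qquad\text{for all }h.$$
Thus the continuous function $f+TRf=\lambda Rf$ vanishes on $U$, and hence on $\overline U$. This proves the claim.

Taking $f=u$ shows that $O\neq\emptyset$, because $Ru\ne0$. By the choice of $w$, the claim also applies to $f=\rho_{z_i}$ whenever $z_i\in O$. By continuity, $R\rho_z\in L^2(O)$ for all $z\in O$. Integrating against $g\in L^2(O)\subset\varphi^\perp$, we get $\lambda Rg-g=RTg\in L^2(O)$.

So $L^2(O)$ is invariant under $R$, which is self-adjoint and invertible on $\varphi^\perp$. It is therefore invariant under $\lambda-T$. But $T1_O>0$ on $U$, a contradiction. ∎

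The conclusion of Lemma 4 is unaffected by multiplying the measure by a positive constant.

**Lemma 5.** *Let $\Gamma\subset\mathbb R^d$ be a nonempty open cone, $\mathcal V\subset\mathbb R^d$ a compact set, $\Phi\in C(\mathcal V^r)$, and $\delta,\eta>0$. There are $\gamma_1,\dots,\gamma_S\in\Gamma$ with $\sum|\gamma_s|\le\eta$, and real numbers $a_{\mathbf s}$ indexed by $\mathbf s=(s_1<\dots<s_r)$ in $\{1,\dots,S\}$, such that, with $\theta_s=\gamma_s+\dots+\gamma_S$,*
$$\Big|\Phi(V_1,\dots,V_r)-\sum_{\mathbf s}a_{\mathbf s}\prod_{l=1}^re^{-\theta_{s_l}\cdot V_l}\Big|\le\delta\quad\text{on }\mathcal V^r .$$

*Proof.* List the rational vectors of $\Gamma$ as $e_1,e_2,\dots$, each occurring infinitely often. Put $\theta_s=t_se_s$, where $t_s\downarrow0$ so fast that $\theta_s-\theta_{s+1}\in\Gamma$ and $\sum|\theta_s|\le\eta/2$. An entire function vanishing at $\theta_s$ for all large $s$ vanishes on every line $\mathbb Re_j$. It therefore vanishes on $\Gamma$, and hence everywhere.

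Suppose a signed measure on $\mathcal V^r$ annihilates all the products in the statement. Its Laplace transform then vanishes at $(\theta_{s_1},\dots,\theta_{s_r})$ whenever $s_1<\dots<s_r$. Apply the preceding observation to the last variable, then to the one before it, and so on. The transform vanishes identically, so the measure is zero.

By the Hahn–Banach theorem, a finite linear combination of the products approximates $\Phi$ within $\delta$. Let $S$ bound the indices used. Put $\gamma_s=\theta_s-\theta_{s+1}$ for $s<S$, and $\gamma_S=\theta_S$. ∎

The third lemma transfers an approximation of $\rho$ from a sample to the whole space. Its exponential rate does not depend on the complexity of the approximation, which will be essential.

Fix $t\ge1$ and a matrix $c$. Given a finite list of points, call a pair $(o,K)$ *tame* if $o$ is in the list and $K=\sum c_{ij}\,u_i\otimes u_j$, where each $u_i$ has the form
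$$x\mapsto b+\int\big(\rho(x,z)-\rho(o,z)\big)\,d\pi(z).$$
Here $0\le b\le t$, and $\pi$ is a nonnegative measure on the list of mass at most $t$. Define
$$\Delta_{o,K}(x,x')=\begin{cases}\min\{1,|\rho(x,x')-K(x,x')|\}&\text{if }x,x'\in B(o,t),\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 6.** *Consider a random list of at most $n^2$ points in any triple. Suppose it includes independent points $y_1,\dots,y_n$ of law $\mu$, independent of the rest of the list. Let $\nu=\frac1n\sum\delta_{y_i}$. If $n\ge n_0(\delta,t,c)$, then with probability at least $1-e^{-\delta^2n/4}$ every tame pair satisfies*
$$\iint\Delta_{o,K}\,d\mu\,d\mu\le\iint\Delta_{o,K}\,d\nu\,d\nu+2\delta .$$

*Proof.* We use Maurey's sampling argument [10]. On $B(o,t)$ we have $|\rho(x,z)-\rho(o,z)|\le t$. Sampling $k$ points from the normalized measure $\pi$ shows that each $u_i$ is within $O_t(k^{-1/2})$, in $L^2(B(o,t),\mu+\nu)$, of a function
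$$b'+\frac{a'}k\sum_{j=1}^k\big(\rho(x,z_j)-\rho(o,z_j)\big),\qquad a',b'\in k^{-1}\mathbb Z\cap[0,t],$$
with the $z_j$ in the list. All these functions are bounded by $t+t^2$ on $B(o,t)$. Fix $k=k(\delta,t,c)$ so that this replacement changes each double integral by at most $\delta/4$.

A pair of the new form is specified by boundedly many indices in the list and boundedly many grid values. So there are polynomially many specifications. Fix one, and condition on the points that it uses. Then $\Delta$ is a fixed function, and $\iint\Delta\,d\nu\,d\nu$ has conditional mean $\iint\Delta\,d\mu\,d\mu+O(1/n)$. It changes by at most $2/n$ when one of the remaining $y_i$ is changed. By McDiarmid's inequality [9], it falls $\delta$ below its mean with probability at most $e^{-\delta^2n/2}$. A union bound finishes the proof. ∎

### Conventions for the proof of Proposition 3

Put $\kappa=\delta^2/20$. The exceptional event of Lemma 6 still has probability tending to zero after any change of measure with density at most $4e^{3\kappa n}$.

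We read the sample as a base, followed by a reference point $q_0$, followed by probes $q_1,\dots,q_S$. For each $\mathbf s$ we also use a second reading, $r$ points longer, in which an extra point $x_l$ stands immediately before $q_{s_l}$. In both readings all the points are independent with law $\mu$.

We will define audible weights $\Omega$ and $\Omega_{\mathbf s}$ for these readings, and set
$$f_1=\Omega,\qquad f_2=\sum_{\mathbf s}a_{\mathbf s}\Omega_{\mathbf s}.$$
To compute expectations, we compare $\Omega_{\mathbf s}$ with $\Omega$ at the same base and the same $q_0,\dots,q_S$. For $Y$ satisfying (1), let $\mathbb Q$ be the law of the base and $q_0,\dots,q_S$, reweighted by $\Omega/\mathbb E_Y\Omega$.

The last parameters chosen are a small $\varepsilon$ and then a large $n$. Constants in $O(\cdot)$ depend only on what is chosen before $\varepsilon$. Terms $O_\varepsilon(\cdot)$ and $o(1)$, as $n\to\infty$, may depend also on $\varepsilon$. All estimates are uniform over $Y\in\mathcal C$ satisfying (1).

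## 5. Proof of Proposition 3 for unbounded $X$

**Step 1: parameters.** Choose an open ball $Z\subset X$ with $\mu(Z)>e^{-\kappa/2}$, and apply Lemma 4 on $Z$ with $u=1$. By (5) we obtain a probability measure $\nu_0\le e^{\kappa/2}\mu$ on $Z$, an integer $J\ge1$ and a matrix $c$ such that
$$\operatorname{Err}_c(H(\nu_0),m^0)<\delta^2,\qquad m^0_k=\langle1,T_{\nu_0}^k1\rangle_{\nu_0}.$$
Fix $A\ge1$ with $H(\nu_0)<A^2$, and let $t=\max(A^J,A/\sqrt\delta)$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,(t+A)^2]$ and to $0$ on $[2(t+A)^2,\infty)$.

The base is $y_1,\dots,y_n$, with empirical measure $\nu$. Suppose $H(\nu)<A^2$, and put
$$d(x)=\|\rho_x\|_{L^2(\nu)},\qquad g_i=T_\nu^i1,\qquad K=\sum c_{ij}\,g_i\otimes g_j,$$
$$V(x)=\Big(\sum_{i+j=k}g_i(x)g_j(x)-m_k^0\Big)_{k=1}^J .$$
For $i\ge1$ we have $0\le g_i(x)\le A^{i-1}d(x)$. So $V(x)$ lies in a fixed compact set $\mathcal V$ whenever $d(x)^2\le2(t+A)^2$. Since $g_0=1$, the numbers $g_1(x),\dots,g_J(x)$ are fixed polynomials in $V(x)$. Hence there is a fixed continuous $\Phi$ with
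$$F\big((K(x_l,x_{l'}))_{l<l'}\big)=\Phi(V(x_1),\dots,V(x_r)).$$
Apply Lemma 5 to $\Phi$, with $\Gamma=\mathbb R^J$ and $\eta=\kappa/(J(A^J+1))$.

**Step 2: far points.** Minkowski's inequality gives
$$|\rho(x,q)-d(q)|\le d(x).\tag{6}$$
Also $\|d\|_{L^2(\nu)}<A$. Therefore, for $d(q)\ge1$ and with $h_i$ computed from $\nu$,
$$\frac{M_k(q|\nu)}{d(q)^2}=\langle1,T_\nu^k1\rangle_\nu+O\Big(\frac1{d(q)}\Big),\qquad \frac{h_i(x,q)}{d(q)}=g_i(x)+O\Big(\frac{d(x)}{d(q)}\Big).\tag{7}$$

Let $\varepsilon$ be small. Choose $z\in X$ with $R:=\operatorname{dist}(z,Z)\ge e^{1/\varepsilon}$, and put $R_1=Re^{1/\varepsilon}$. Define the penalty
$$\Pi(m)=\min\Big\{1,\ \varepsilon\Big|\log\frac{1+m}{R^2}\Big|\Big\}.$$
If $\Pi(m)<1$, then $2\varepsilon^{-2}<m<R_1^2$.

Let $E$ be the event that
$$H(\nu)<A^2,\qquad |H(\nu)-H(\nu_0)|<\varepsilon,\qquad \varepsilon^{-2}<M_0(q_0)<R_1^2,$$
$$|M_k(q_0)-m_k^0M_0(q_0)|<\varepsilon M_0(q_0)\qquad(k\le2J+1).$$
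By (7) and (5), in any triple $E$ implies
$$\langle1,T_\nu^k1\rangle_\nu=m_k^0+O(\varepsilon)\quad(k\le 2J+1),\qquad\iint(\rho-K)^2\,d\nu\,d\nu<\delta^2 .\tag{8}$$

**Step 3: the weights.** Let $\bar M(q)\in\mathbb R^J$ have coordinates
$$\bar M_k(q)=\min\Big\{\frac{M_k(q)}{1+M_0(q)},\ A^k+1\Big\}.$$
Then $\sum_s|\gamma_s\cdot\bar M(q_s)|\le\kappa$. In either reading of the sample, put
$$P=\prod_{s=1}^S\exp\Big(-n\big[\gamma_s\cdot\bar M(q_s)+\Pi(M_0(q_s))\big]\Big).$$

In $X$, suppose that the base is drawn from $\nu_0$ and that $q_0,\dots,q_S\in B(z,1)$. Then $d(q_s)=R+O(1)$, so every penalty is at most $\varepsilon$. By (7) and the law of large numbers, $E$ holds with probability tending to one. Since $\nu_0\le e^{\kappa/2}\mu$, in the first reading we get
$$\mathbb E_X[1_EP]\ge\tfrac12\,\mu(B(z,1))^{S+1}e^{-(3\kappa/2+S\varepsilon)n}\ge2e^{-2\kappa n}.$$

The event $E$ is defined by strict inequalities between audible quantities. So $1_E$ is an increasing limit of nonnegative audible functions. Choose such a function $\chi_E\le1_E$ with $\mathbb E_X[\chi_EP]\ge e^{-2\kappa n}$. Define
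$$f_0=1,\qquad\Omega=\chi_EP,\qquad\Omega_{\mathbf s}=\chi_EP\prod_{l=1}^r\chi(M_0(x_l)),$$
where each weight is computed in its own reading. If $Y$ satisfies (1), then $\mathbb E_Y\Omega\ge\frac12e^{-2\kappa n}$, and $\mathbb Q$ has density at most $2e^{3\kappa n}$.

**Step 4: the effect of inserted points.** Let $G$ be the event that $E$ holds and $\varepsilon^{-1}\le d(q_s)\le R_1$ for all $s$. We claim that off $G$ all the weights are at most $e^{-(1-\kappa)n}$.

Indeed, suppose a weight exceeds this bound. Then $E$ holds and all penalties are less than $1$. Since $d(x)^2\le M_0(x)$ for each point after the base, all those points have $d\le R_1$. By (6) their mutual distances are at most $2R_1$. Hence $d(q_s)^2=M_0(q_s)-O_\varepsilon(1/n)\ge\varepsilon^{-2}$ for every probe, and $G$ holds.

It follows that the complement of $G$ contributes $o(\mathbb E_Y\Omega)$ to the expectation of each weight.

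Now work on $G$, and suppose that $d(x_l)^2\le2(t+A)^2$ for all $l$. We have $h_i(x,x')\le A^{i-1}d(x)d(x')$ for $i\ge1$, so (4) applies with error $O_\varepsilon(n^{-2})$. The truncation in $\bar M$ is inactive, because $M_k(q|\nu)\le A^kd(q)^2$. By (4), (7) and (8), inserting $x=x_l$ anywhere before a probe $q$ changes $n\bar M_k(q)$ by
$$\frac{v_k(x,q)}{1+d(q)^2}-\frac{M_k(q|\nu)\,v_0(x,q)}{(1+d(q)^2)^2}+o(1)=V_k(x)+O(\varepsilon)+o(1).$$
It changes $n\Pi(M_0(q))$ by at most $\varepsilon\rho(x,q)^2/d(q)^2=O(\varepsilon)$.

The point $x_l$ precedes exactly the probes $q_s$ with $s\ge s_l$. Therefore
$$\Omega_{\mathbf s}=\Omega\cdot\Big[\prod_{l=1}^r\chi(d(x_l)^2)\,e^{-\theta_{s_l}\cdot V(x_l)}+O(\varepsilon)+o(1)\Big].$$
This also holds if some $d(x_l)^2>2(t+A)^2$, since then $\Omega_{\mathbf s}$ and the product both vanish. Integrate, and sum with the coefficients $a_{\mathbf s}$. For small $\varepsilon$ and large $n$ we obtain
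$$\left|\frac{\mathbb E_Yf_2}{\mathbb E_Yf_1}-\mathbb E_{\mathbb Q}\int F\big((K(x_l,x_{l'}))_{l<l'}\big)\prod_l\chi(d(x_l)^2)\,d\mu^{\otimes r}\right|\le2\delta .\tag{9}$$

**Step 5: from $K$ to $\rho$.** On $E$, choose a base point $o$ with $d(o)\le A$. The pair $(o,K)$ is tame: for $i\ge1$ take $\pi=g_{i-1}\nu$ and $b=g_i(o)$, and for $i=0$ take $\pi=0$ and $b=1$.

Markov's inequality gives $\nu(Y\setminus B(o,t))\le\delta$. So $\iint\Delta_{o,K}\,d\nu\,d\nu\le3\delta$ by (8). By Lemma 6, $\iint\Delta_{o,K}\,d\mu\,d\mu\le5\delta$ with $\mathbb Q$-probability $1-o(1)$.

On $B(o,t)$ we have $\chi(d^2)=1$. Hence the integrand in (9) differs from $F((\rho(x_l,x_{l'}))_{l<l'})$ by at most $\sum_{l<l'}\Delta_{o,K}(x_l,x_{l'})$. The total error is at most $2\delta+5\binom r2\delta+o(1)\le3r^2\delta$. This proves (2). Only rows of index at least $n$ were used. ∎

## 6. Proof of Proposition 3 for bounded $X$

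All spaces in this section have diameter at most $1$. Put
$$\alpha=\frac1{64}\iint_{X\times X}\rho^2\,d\mu\,d\mu>0,\qquad W_0=100/\alpha^2 .$$

The base now consists of a *cluster* $z_1,\dots,z_L$ followed by a *bulk* $y_1,\dots,y_n$, where $W=L/n\in[W_0,3W_0]$. Let $\sigma$ and $\nu$ be their empirical probability measures. The base has measure $\omega=\nu+W\sigma$. Unless stated otherwise, $T$, $h_i$, $v_k$ and inner products refer to $\omega$. Set
$$f_0=\big(1-\varepsilon^{-2}L^{-2}\operatorname{tr}D_L^2\big)_+ .$$
Let $p$ be the first cluster point minimizing $\int\rho_p^2\,d\sigma$, and write $|q|=\rho(p,q)$. If $f_0>0$, then
$$\int\rho_p^2\,d\sigma\le\varepsilon^2.\tag{10}$$
In that case $H(\omega)\le\iint\rho\,d\omega\,d\omega\le4W(\int\rho_p\,d\nu+W\varepsilon)$. So if also $H(\omega)>8\alpha W$, and $\varepsilon$ is small, then
$$\int\rho_p\,d\nu\ge\alpha.\tag{11}$$

### 6.1. Finding the cluster from the spectra

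The next lemma will drive the probes to $p$. Given $J\ge1$, write $M=(M_0,\dots,M_{2J})$.

**Lemma 7.** *There is an open ball $U\subset\mathbb R^{2J+1}\setminus\{0\}$, depending only on $J$ and $\alpha$, such that under (10) and (11), for all $\gamma\in U$ and all $q$,*
$$|q|-O(\varepsilon)\le\gamma\cdot\big(M(q|\omega)-M(p|\omega)\big)\le O(|q|).$$

*Proof.* Replacing $\sigma$ by $\delta_p$ changes $M$ by $O(\varepsilon)$. After this replacement, $M_0+M_1$ equals
$$\psi(q)=\|\rho_q\|_\nu^2+\langle\rho_q,T_\nu\rho_q\rangle_\nu+W|q|\big(|q|+2\langle\rho_p,\rho_q\rangle_\nu\big).$$
Each of the first two terms is 2-Lipschitz in $q$. Also $\langle\rho_p,\rho_q\rangle_\nu\ge\max(0,\alpha^2-|q|)$. Thus
$$\psi(q)-\psi(p)\ge(W\alpha^2-4)|q|\ge2|q|.$$
The map $q\mapsto M(q|\omega)$ has a Lipschitz constant depending only on $J$ and $W_0$. So a small ball around $(1,1,0,\dots,0)$ works. ∎

The second lemma certifies that the reference point is close to $p$. For $j=0,1$ put
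$$I_j(q)=\langle\rho_q,T^j(T^2+\varepsilon)^{-1}\rho_q\rangle .$$
Both $I_0(q_0)$ and $I_1(q_0)$ are audible, by (3) at $\zeta=i\sqrt\varepsilon$. Consider the conditions
$$I_0(q)<1.1/W,\qquad I_1(q)<\varepsilon^{1/4}.\tag{12}$$

**Lemma 8.** *Assume (10), with $\varepsilon$ small.*

*(a) If $|q|\le2\varepsilon$, then (12) holds.*

*(b) If (11) and (12) hold, then $|q|=O(\varepsilon^{1/4})$.*

*Proof.* Let $\xi$ equal $1/W$ on the cluster and $0$ on the bulk. Then $\|\xi\|^2=1/W$ and $0\le\langle\xi,T\xi\rangle\le2\varepsilon$. Moreover $|T\xi-\rho_p|\le\varepsilon$ everywhere.

(a) Here $\|\rho_q-T\xi\|=O(\varepsilon)$. By the spectral theorem, $I_0(q)^{1/2}\le\|\xi\|+O(\sqrt\varepsilon)$. Since $\|T(T^2+\varepsilon)^{-1}\|\le\varepsilon^{-1/2}$, we also have
$$I_1(q)=\langle\xi,T^3(T^2+\varepsilon)^{-1}\xi\rangle+O(\sqrt\varepsilon)=\langle\xi,T\xi\rangle+O(\sqrt\varepsilon)=O(\sqrt\varepsilon).$$

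(b) Let $g=T(T^2+\varepsilon)^{-1}\rho_q$. The spectral theorem gives
$$\|g\|^2\le I_0(q),\qquad\|Tg-\rho_q\|^2\le\varepsilon I_0(q),\qquad I_1(q)=\langle g,\rho_q\rangle .$$
Let $a=W\langle g,\xi\rangle$, the integral of $g$ over the cluster. Splitting $Tg$ into its cluster and bulk parts gives $Tg\le a\rho_p+\|g\|+O(\varepsilon)$ pointwise. Integrate against $\nu$ and use $\rho_q\ge0$:
$$a\int\rho_p\,d\nu\ge-\|g\|-O(\sqrt\varepsilon)\ge-0.11\alpha-O(\sqrt\varepsilon).$$
By (11), $a\ge-1/4$. Hence $\|g-\xi\|^2\le2.6/W$. The mass of $\omega$ is $W+1$ and $W\ge100$, so $\|g-\xi\|_{L^1(\omega)}\le1.7$.

Now write
$$I_1(q)=\langle g,\rho_p\rangle+\langle\xi,\rho_q-\rho_p\rangle+\langle g-\xi,\rho_q-\rho_p\rangle .$$
The first term is $\langle Tg,\xi\rangle+O(\varepsilon)=|q|+O(\sqrt\varepsilon)$. The second is $|q|+O(\varepsilon)$. The third is at least $-1.7|q|$, by the triangle inequality. Thus $0.3|q|\le I_1(q)+O(\sqrt\varepsilon)$. ∎

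### 6.2. The test

**Step 1: finitely many templates.** We cannot control where the cluster lies, so we prepare for every location.

Let $\mathcal U$ be the closure of $\{\rho_p:p\in X\}$ under pointwise convergence. It is compact and metrizable, because $X$ is separable and these functions are 1-Lipschitz with values in $[0,1]$. Each $u\in\mathcal U$ satisfies
$$|u(x)-u(y)|\le\rho(x,y)\le u(x)+u(y).$$
Hence $u=\rho_p$ for a point $p$ of $X$ or of a one-point metric extension of $X$. The second inequality also gives $\int u^2\,d\mu\ge16\alpha$.

Apply Lemma 4 to $\mu+2W_0\delta_p$ and the function $\rho_p$, and normalize. We get a probability density $w$ on $X$ with $\frac12\le w\le e^{\kappa/2}$, a number $W_*\in(W_0,3W_0)$ and a matrix $c$, such that $\omega_*=w\mu+W_*\delta_p$ satisfies
$$\operatorname{Err}_c\big(H(\omega_*),(M_k(p|\omega_*))_k\big)<\delta^2/2,\qquad H(\omega_*)\ge16\alpha W_* .\tag{13}$$

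Keep $w,W_*,c$ fixed and vary $u$. The second inequality holds throughout $\mathcal U$. The first persists on a neighbourhood $\mathcal O$ of $u$, by dominated convergence. Finitely many such *templates* $(\mathcal O,w,W_*,c)$ cover $\mathcal U$. Pad the matrices with zeros so that they have a common $J\ge1$.

**Step 2: the probes.** For a given template put
$$K(x,x')=\sum c_{ij}h_i(x,q_0)h_j(x',q_0),\qquad V(x)=(v_k(x,q_0))_{k=0}^{2J}.$$
The vector $(h_0,\dots,h_{2J})$ lies in a fixed box $[0,C]^{2J+1}$. Let $\mathcal V$ be the image of this box under $h\mapsto(\sum_{i+j=k}h_ih_j)_{k\le2J}$.

The image $v$ determines $h_0,\dots,h_J$. Indeed, these numbers all vanish exactly when $v=0$. Otherwise the first nonzero coordinate of $v$ is $v_{2a}=h_a^2$ with $a\le J$, and $h_{a+1},\dots,h_J$ are found recursively. By compactness, $h_0,\dots,h_J$ are continuous functions on $\mathcal V$.

So again $F((K(x_l,x_{l'}))_{l<l'})=\Phi(V(x_1),\dots,V(x_r))$ with $\Phi$ continuous. Apply Lemma 5 to $\Phi$ and the open cone generated by the ball $U$ of Lemma 7. Our samples will have total mass at most $3W_0+2$, so $M$ is uniformly bounded. Choose $\eta$ so that always $\sum_s|\gamma_s\cdot M(q_s)|\le\kappa$. Do this for every template, and only then choose $\varepsilon$.

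**Step 3: the mass near the cluster.** Requiring all cluster points to lie in one ball of radius $\varepsilon/4$ shows that $\mathbb E_Xf_0\ge e^{-C_\varepsilon L}$ for some constant $C_\varepsilon$.

Let $\mathcal N$ be the event that $f_0>0$ and $\mu(B(p,2\varepsilon))<\beta$. If $f_0>0$ and $L$ is large, then by (10) at least $L/2$ other cluster points lie in $B(p,2\varepsilon)$. A union bound gives $\mathbb P(\mathcal N)\le L2^L\beta^{L/2}$ in every triple. Fix $\beta=\beta(\varepsilon)>0$ so that, for large $L$,
$$\mathbb P(\mathcal N)\le e^{-(C_\varepsilon+1)L}.\tag{14}$$

**Step 4: the weights.** Let $\mathbb P'$ denote the law of the sample reweighted by $f_0/\mathbb Ef_0$. Under $\mathbb P'$, the points after the cluster are still independent with law $\mu$, and independent of the cluster.

By (14), $\mathbb P'_X(\mathcal N)\le e^{-L}$. So for each large $L$ we can choose a template for which
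$$\mathbb P_X'(\rho_p\in\mathcal O\text{ and }\mathcal N\text{ fails})$$
is at least a fixed positive constant. Use this template, and put $n=\lfloor L/W_*\rfloor$.

Let $E$ be the event that $q_0$ satisfies (12) and
$$H(\omega)>8\alpha W,\qquad\operatorname{Err}_c\big(H(\omega),(M_k(q_0))_k\big)<\delta^2 .$$

In $X$, fix a cluster with $f_0>0$ and $\rho_p\in\mathcal O$. Draw the bulk from $w\mu$, and suppose $|q_0|\le2\varepsilon$. Replacing $\sigma$ by $\delta_p$ and $q_0$ by $p$ changes $H$ and the $M_k$ by $O(\varepsilon)$. The resulting quantities are multiple empirical averages of uniformly bounded kernels. They therefore approach the quantities in (13) in probability, uniformly in $p$. Together with Lemma 8(a), this shows that $E$ holds with probability $1-o(1)$.

Since $w\le e^{\kappa/2}$, we conclude that
$$\mathbb P_X'(E)\ge\text{const}\cdot\beta e^{-\kappa n/2}\ge2e^{-\kappa n}.$$
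As before, choose an audible $0\le\chi_E\le1_E$ with $\mathbb E_X[f_0\chi_E]\ge e^{-\kappa n}\mathbb E_Xf_0$. Define both $\Omega$ and $\Omega_{\mathbf s}$, each in its own reading of the sample, as
$$f_0\,\chi_E\prod_{s=1}^S\exp\big(-n\gamma_s\cdot M(q_s)\big).$$

Then $\Omega\le e^{\kappa n}f_0$ and $\mathbb E_X\Omega\ge e^{-2\kappa n}\mathbb E_Xf_0$. If $Y$ satisfies (1), it follows that
$$\frac{d\mathbb Q}{d\mathbb P_Y'}\le4e^{3\kappa n},\qquad\mathbb Q(\mathcal N)\le2e^{3\kappa n-L}=o(1).\tag{15}$$

**Step 5: the probes lie near the reference point.** Under $\mathbb Q$, conditions (10) and (11) hold, and $q_0$ satisfies (12). So $|q_0|=O(\varepsilon^{1/4})$ by Lemma 8(b).

Condition on the base and $q_0$, outside $\mathcal N$. By (4), the conditional law of the probes is within a constant factor of the product of the probability measures proportional to
$$e^{-n\gamma_s\cdot M(q|\omega)}\,d\mu(q).$$
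Write $\gamma_s=t_s\bar\gamma_s$ with $t_s>0$ and $\bar\gamma_s\in U$. By Lemma 7 there is a constant $C'$ such that, on $\{|q|>C'\varepsilon\}$, the function $\bar\gamma_s\cdot M(q|\omega)$ exceeds its supremum on $B(p,2\varepsilon)$ by at least $\varepsilon$. Thus $|q_s|>C'\varepsilon$ has conditional probability $O(\beta^{-1}e^{-nt_s\varepsilon})$.

Consequently, with $\mathbb Q$-probability $1-o(1)$,
$$\rho(q_s,q_0)=O(\varepsilon^{1/4})\qquad\text{for all }s.\tag{16}$$

**Step 6: conclusion.** Write $v=(v_0,\dots,v_{2J})$. By (4), uniformly in all the points,
$$\Omega_{\mathbf s}=\Omega\cdot\exp\Big(-\sum_{l=1}^r\sum_{s\ge s_l}\gamma_s\cdot v(x_l,q_s)+O(1/n)\Big).$$
The function $v(x,q)$ is uniformly bounded and uniformly Lipschitz in $q$. So (16) gives
$$\frac{\mathbb E_Y\Omega_{\mathbf s}}{\mathbb E_Y\Omega}=\mathbb E_{\mathbb Q}\int\prod_{l=1}^re^{-\theta_{s_l}\cdot V(x_l)}\,d\mu^{\otimes r}+O(\varepsilon^{1/4})+o(1).$$
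Sum with the coefficients $a_{\mathbf s}$. For small $\varepsilon$ and large $n$,
$$\left|\frac{\mathbb E_Yf_2}{\mathbb E_Yf_1}-\mathbb E_{\mathbb Q}\int F\big((K(x_l,x_{l'}))_{l<l'}\big)\,d\mu^{\otimes r}\right|\le2\delta .\tag{17}$$

Finally, apply Lemma 6 under $\mathbb P'_Y$ to the list consisting of the base and $q_0$, with $t=(3W_0+1)^J$. The pair $(p,K)$ is tame. Indeed, $h_i(\cdot,q_0)=\int\rho(\cdot,z)\,d\pi(z)$, where $\pi=\delta_{q_0}$ for $i=0$ and $\pi=h_{i-1}(\cdot,q_0)\,\omega$ for $i\ge1$, and we take $b=h_i(p,q_0)$. The ball $B(p,t)$ is the whole space.

On $E$, formula (5) and the inequality $\nu\le\omega$ give $\iint|\rho-K|\,d\nu\,d\nu\le\delta$. By Lemma 6 and (15), with $\mathbb Q$-probability $1-o(1)$,
$$\iint\min\{1,|\rho-K|\}\,d\mu\,d\mu\le3\delta .$$
Replacing $K$ by $\rho$ in (17) therefore costs at most $3\binom r2\delta+o(1)$, and (2) follows. Only rows of index at least $L$ were used.

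This completes the proof of Proposition 3, and hence of Theorems 1 and 2. ∎
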